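\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\lk}{lk}
\begin{document}

\title{Concordance and isotopy of embeddings of 3-manifolds into 5-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the embeddings of an arbitrary closed connected oriented 3-manifold into 5-space up to concordance, and those with infinite cyclic knot group up to isotopy. The complete invariant consists of a spin structure and a hermitian form, both read off from a Seifert surface. The same method classifies all $(q-2)$-connected knots in $S^{2q+1}$ up to concordance for $q\ge 3$. We also give two surface singularities in $\C^3$ whose links are concordant but not isotopic.
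\end{abstract}
\maketitle

\section{Introduction}

The regular homotopy class of an immersion of an oriented 3-manifold $M$ into $\mathbb R^5$ can be read off from a singular Seifert surface. This was shown in increasing generality by Ekholm and Sz\H{u}cs \cite{ESz}, by Saeki, Sz\H{u}cs and Takase \cite{SST}, and by Juh\'asz \cite{J}. Their work grew out of a question about embeddings: Hughes and Melvin \cite{HM} had found that the Smale invariant of an embedded 3-sphere is $3/2$ times the signature of a Seifert surface. However, regular homotopy remembers no more of an embedding than this signature and a spin structure. The problem remains to classify the embeddings themselves in terms of their Seifert surfaces.

For $M=S^3$ this was done by Levine, who classified all embeddings up to concordance \cite{L69} and the simple ones, those with knot group $\Z$, up to isotopy \cite{L70}. Saeki \cite{S1,S2} treated homology spheres. Beyond these, the known classifications concern fibered knots. Simple fibered knots were classified up to isotopy by Durfee \cite{D} and Kato \cite{Kato} in high dimensions and by Saeki \cite{S3} in $S^5$. They were classified up to concordance by Blanl{\oe}il and Michel \cite{BM} in high dimensions, and by Blanl{\oe}il and Saeki \cite{BS1} in $S^5$ when $H_1(M)$ is torsion free. For general knots there are necessary conditions and sufficient conditions \cite{V,BM,BNR}; see the survey \cite{BS2}. The difficulty is that the Seifert form and the intersection form may both be degenerate, so that Levine's Witt equivalence is no longer the right relation.

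We solve the problem for every closed connected oriented $M$, with no fibering hypothesis and no condition on $H_1(M)$. We replace the Seifert matrix $A$ by the form $tA+A^T$, and remember the identification of $\coker(A+A^T)$ with $H_1(M)$. Together with a spin structure, the stable class of this form over $\Z[t,t^{-1}]$ is a complete isotopy invariant of simple embeddings. After inverting the polynomials $p$ with $p(1)=\pm1$ it becomes a complete concordance invariant of all embeddings. At $t=1$ it gives the regular homotopy class. We also determine which values occur (Theorem \ref{thm:main}). The proof works in all higher odd dimensions (Theorem \ref{thm:high}). It follows that Levine's concordance group acts freely, by connected sum, on the concordance classes of embeddings of any $M$.

Finally we consider links of singularities. Durfee \cite{D} asked whether concordant algebraic knots are isotopic. This holds for plane branches \cite{Le} and fails for hypersurfaces of dimension at least three \cite{DM}. We show that it also fails for surfaces, a case that to our knowledge was open.

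Our method is a hands-on form of the homology surgery of Cappell and Shaneson \cite{CS}. The localization and the linearization that we use are familiar from the theory of spherical knots \cite{R}.

\section{Preliminaries}

Manifolds and maps are smooth. We work in the sphere rather than in Euclidean space, which by general position does not affect the classification. Fix $q\ge2$ and let $\eps=(-1)^q$.

\begin{defn}
If $q=2$ we fix a closed connected oriented 3-manifold $M$. A \emph{knot} is an embedding $f\colon M\hookrightarrow S^5$. Two knots are \emph{concordant} if they are the two ends of a proper embedding $M\times I\hookrightarrow S^5\times I$.

If $q\ge3$ a \emph{knot} is a closed oriented $(q-2)$-connected submanifold $M^{2q-1}\subset S^{2q+1}$. Two knots are \emph{concordant} if they are the two ends of an oriented proper submanifold of $S^{2q+1}\times I$ diffeomorphic to $M\times I$.

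A knot with exterior $X$ is \emph{simple} if $\pi_i(X)\approx\pi_i(S^1)$ for $i<q$.
\end{defn}

\begin{note}
Let $R=\Z[t,t^{-1}]$, with the involution $\bar t=t^{-1}$. Let $\Lambda$ be obtained from $R$ by inverting every $p$ with $p(1)=\pm1$. Then $t-1$ lies in the Jacobson radical of $\Lambda$, and $\Lambda/(t-1)=\Z$. The letter $\Gamma$ stands for $R$ or $\Lambda$. Homology with coefficients in $\Gamma$ is twisted by the linking number with the knot. Unspecified coefficients are integers.
\end{note}

\begin{defn}
A \emph{form} over $\Gamma$ is a pairing $B\colon P\times P\to\Gamma$ on a finitely generated free module, linear in the first variable, such that
$$B(x,y)=\eps t\,\overline{B(y,x)}.$$
It may be degenerate. It is \emph{nonsingular} if its matrix is invertible over $\Gamma$, and \emph{hyperbolic} if it is isometric to a sum of copies of $\left(\begin{smallmatrix}0&1\\ \eps t&0\end{smallmatrix}\right)$. Two forms are \emph{stably isometric} if they become isometric after adding a hyperbolic form to each.

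Setting $t=1$ gives an $\eps$-symmetric integral form $B(1)$ on $H=P/(t-1)P$. For $q=2$ a \emph{marking} of $B$ is a surjection $\partial\colon H^*\to H_1(M)$ whose kernel is the image of $B(1)\colon H\to H^*$. A marking extends by zero over added nonsingular summands. Isometries of marked forms are required to respect the markings.
\end{defn}

We will see that every knot is concordant to a simple one, and that a simple knot has a $(q-1)$-connected Seifert surface $V$. The reduced homology of such a $V$ is the free group $H=H_q(V)$. Let $A(x,y)=\lk(x,y^+)$ be the Seifert form, with the sign chosen so that $Q=A+\eps A^T$ is the intersection form. Then
$$B_A=tA+\eps A^T$$
is a form on $H\otimes\Gamma$, which we also denote by $B_V$. For $q=2$ it is marked by the boundary map $H^*=H_2(V,M)\to H_1(M)$. In this case the unique spin structure of $V$ restricts to a spin structure $s(f)$ on $M$.

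Let us recall the restrictions on these data. By Kaplan \cite{Ka}, every spin structure $s$ on $M$ extends over a 4-manifold $V_s$ made of a 0-handle and 2-handles. A marked even form $(Q,\partial)$ over $\Z$ defines a $\Q/\Z$-valued quadratic function on the torsion of $H_1(M)$: if $n\xi=Qx$, its value on $\partial\xi$ is $\xi(x)/2n$. For simply connected spin fillings of $(M,s)$ this function depends only on $s$. By Rokhlin's theorem so does the signature modulo 16. We call a marked form $B$ \emph{admissible} for $s$ if $B(1)$ has the same quadratic function and the same signature modulo 16 as $V_s$.

The following are our main results.

\begin{thm}\label{thm:main}
Let $M$ be a closed connected oriented 3-manifold. The assignment $f\mapsto(s(f),B_V)$ induces bijections
\begin{align*}
\frac{\{\text{embeddings } M\hookrightarrow S^5\}}{\text{concordance}}
&\approx\coprod_{s\in\mathrm{Spin}(M)}
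\frac{\{\text{marked forms over $\Lambda$ admissible for $s$}\}}{\text{stable isometry}},\\[1ex]
\frac{\{\text{simple embeddings}\}}{\text{isotopy}}
&\approx\coprod_{s\in\mathrm{Spin}(M)}
\frac{\{\text{marked forms over $R$ admissible for $s$}\}}{\text{stable isometry}}.
\end{align*}
\end{thm}

\begin{thm}\label{thm:high}
For $q\ge3$ the form $B_V$ induces a bijection from the concordance classes of knots in $S^{2q+1}$ to the stable isometry classes of forms over $\Lambda$. It also induces a bijection from the isotopy classes of simple knots to the stable isometry classes of forms over $R$.
\end{thm}

The maps are well defined by Proposition \ref{prop:simple} and Theorem \ref{thm:inv}, surjective by Proposition \ref{prop:real}, and injective by Theorem \ref{thm:complete}. Besides the $s$-cobordism theorem we will use two theorems of Wall.

\begin{thm}[\cite{W64}, see also \cite{Kr}]\label{thm:W4}
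Every isometry between the intersection forms of two closed simply connected oriented 4-manifolds is induced by an $h$-cobordism.
\end{thm}

\begin{thm}[\cite{W62}]\label{thm:Wq}
Let $q\ge3$. A compact $(q-1)$-connected $2q$-manifold with nonempty $(q-2)$-connected boundary consists of a 0-handle and $q$-handles, which may be chosen to represent any given basis of $H_q$. An isomorphism between the groups $H_q$ of two such oriented manifolds is induced by an orientation preserving diffeomorphism, provided that it preserves intersection numbers and the normal bundles of embedded $q$-spheres.
\end{thm}

\begin{rem}\label{rem:disc}
A knot lies in a ball. So by the disc theorem its image under an orientation preserving diffeomorphism of the sphere is isotopic to it.
\end{rem}

\section{Forms}

The matrix of any form can be written as $\psi+\eps t\bar\psi^T$. This needs checking only on the diagonal. Over $R$ it holds because $i\mapsto1-i$ fixes no integer. Over $\Lambda$ we first multiply by a unit $p\bar p$ to clear denominators. In particular $B(1)$ is even if $\eps=1$.

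\begin{lem}\label{lem:split}
Let $L\subset P$ be a free submodule such that $B$ vanishes on $L$ and maps $P$ onto $L^*$. Then $P=U\oplus U^\perp$, where $U\supset L$ is hyperbolic and $U^\perp$ projects isomorphically onto $L^\perp/L$.
\end{lem}

\begin{proof}
Choose a basis $e_i$ of $L$ and vectors $f_i$ with $B(e_i,f_j)=\delta_{ij}$. Write the matrix $B(f_i,f_j)$ as $\psi+\eps t\bar\psi^T$. The vectors $e_i$ and $f_i-\sum_j\psi_{ij}e_j$ span a hyperbolic submodule $U$. It is nonsingular, so it splits off, and $L^\perp=L\oplus U^\perp$.
\end{proof}

\begin{lem}\label{lem:glue}
Let $\beta$ be a nonsingular form on $P$. Let $P_1$ be a free direct summand such that $P_0=P_1^\perp$ is free. Put $B_0=\beta|P_0$ and $B_1=-\beta|P_1$. Then $B_0$ is stably isometric to $\beta\oplus B_1$. For every $g\in P$, the induced isomorphism $\coker B_0(1)\approx\coker B_1(1)$ takes the class of $\beta(g,\cdot)|P_0$ to the class of $-\beta(g,\cdot)|P_1$.
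\end{lem}

\begin{proof}
Apply Lemma \ref{lem:split} to $L=\{(y,y):y\in P_1\}\subset P\oplus P_1$. Here $L^\perp=P_0\oplus L$, which gives the first claim. The functionals $(0,-\beta(g,\cdot))$ and $(\beta(g,\cdot),-\beta(g,\cdot))$ on $P\oplus P_1$ have the same class in the cokernel of $\beta\oplus B_1$. The second one vanishes on $L$ and restricts to $\beta(g,\cdot)$ on $P_0$.
\end{proof}

Both lemmas hold, with the same proofs, for even symmetric forms over $\Z$. The next one is a version of Higman's linearization trick.

\begin{lem}\label{lem:lin}
Every form over $\Gamma$ is stably isometric to $B_A$ for some integer matrix $A$.
\end{lem}

\begin{proof}
After multiplying the basis by a unit we may suppose that the matrix has entries in $R$. Then it equals $\psi+\eps t\bar\psi^T$ with $\psi=\psi_0+\dots+\psi_dt^d$, where the $\psi_i$ are integer matrices. Adding a hyperbolic form replaces the expression $x^T\psi\bar x$ by $x^T\psi\bar x+y^T\bar z$. If $d\ge2$, the invertible substitution $y\mapsto y+tx$, $z\mapsto z-t^{1-d}\psi_dx$ turns this into
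$$x^T(\psi-\psi_dt^d)\bar x+y^T\bar z+t\,x^T\bar z-t^{d-1}y^T\psi_d\bar x,$$
which has degree at most $d-1$ in $t$. So we can reach $d=1$, and then we take $A=\psi_1+\eps\psi_0^T$.
\end{proof}

\begin{lem}\label{lem:rat}
A nonsingular form over $\Gamma$ that becomes hyperbolic over $\Q(t)$ is stably isometric to the form of rank zero.
\end{lem}

\begin{proof}
By Lemma \ref{lem:lin} and Witt cancellation over $\Q(t)$ we may suppose that the form is $B_A$, of rank $2n$. Then $Q=A+\eps A^T$ is unimodular. Put $u=1/(1-t)$, so that $\bar u=1-u$. Let $T=uB_A=uQ-A$. Then $\bar T^T=-\eps T$, and $\det T$ has degree $2n$ in $u$.

Since $\Q[u]$ is a principal ideal domain, there is a matrix $G\in GL_{2n}(\Q[u])$ such that
$$G^TT\bar G=\begin{pmatrix}0&T_1\\T_2&T_3\end{pmatrix},\qquad T_2=-\eps\bar T_1^T.$$
Thus $\det T_2$ has degree $n$. The lower right block of the inverse matrix is zero. Hence the pairing $\bar\eta^TT^{-1}\xi$ vanishes on $J=(G^T)^{-1}(0\oplus\Q[u]^n)$. Modulo $\Q[u]$ this pairing descends to $\coker T$. The image of $J$ in $\coker T$ is isomorphic to $\coker T_2$, so it has dimension $n$ over $\Q$.

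Each element of $\coker T$ has a unique constant representative, because $Q$ is invertible. We obtain an $n$-dimensional subspace $J'\subset\Q^{2n}$ such that $\eta^TT^{-1}\xi$ is a polynomial in $u$ for all $\xi,\eta\in J'$. But
$$T^{-1}=u^{-1}Q^{-1}+u^{-2}Q^{-1}AQ^{-1}+\cdots,$$
so $A$ vanishes on $Q^{-1}J'$. Now apply Lemma \ref{lem:split} to the summand $(\Z^{2n}\cap Q^{-1}J')\otimes\Gamma$.
\end{proof}

\section{Simple knots and their Seifert surfaces}

The first proposition goes back to Levine \cite{L69} in the case of spheres. We prove it by a plus construction.

\begin{prop}\label{prop:simple}
Every knot is concordant to a simple knot.
\end{prop}

\begin{proof}
Let $1\le i<q$ and suppose that $\pi_j(X)\approx\pi_j(S^1)$ for $j<i$. The kernel of $\pi_i(X)\to\pi_i(S^1)$ is finitely generated, as a normal subgroup if $i=1$ and as an $R$-module if $i>1$. Its elements are null-homologous, since by Alexander duality $H_1(X)=\Z$ and $H_j(X)=0$ for $1<j<q$. Kill the kernel by attaching $(i+1)$-handles to $X\times I$, framed so that the result $T$ is stably parallelizable. Let $X'$ be the new end of $T$.

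Each of the maps
$$\pi_{i+1}(X')\to\pi_{i+1}(T)\to H_{i+1}(T)\to H_{i+1}(T,X)$$
is onto. For the first, $T$ arises from $X'$ by handles of index $2q+1-i>i+1$. For the second, the infinite cyclic cover of $T$ is $i$-connected. For the third, the attaching spheres are null-homologous.

As $i+1\le q$, we can therefore represent a basis of $H_{i+1}(T,X)$ by disjoint embedded spheres in $X'$. Their normal bundles are stably trivial and have rank greater than $i+1$, so they are trivial. Attach $(i+2)$-handles along these spheres. We get a cobordism $C$ from $X$ to some $X''$, a product on the boundary, with $H_*(C,X)=0$. Seen from $X''$, its handles have index at least $2q-i\ge i+2$. So $\pi_j(X'')\approx\pi_j(C)\approx\pi_j(S^1)$ for $j\le i$.

Gluing $M\times I\times D^2$ to $C$ gives a simply connected $h$-cobordism on $S^{2q+1}$, that is, $S^{2q+1}\times I$. It contains a concordance to a knot with exterior $X''$. Now use induction on $i$.
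\end{proof}

\begin{note}
Let $V$ be a $(q-1)$-connected Seifert surface, $H=H_q(V)$ and $P=H\otimes\Gamma$. Push the interior of $V$ into the ball $D^{2q+2}$ and denote its exterior by $E$. Then $\partial E=X\cup(V\times S^1)$. We write $\langle a,b\rangle=\sum_k(a\cdot t^kb)\,t^k$ for equivariant intersection numbers.
\end{note}

The following computation is well known for spherical knots.

\begin{lem}\label{lem:E}
We have $\pi_1(E)=\Z$. With coefficients in $\Gamma$,
$$H_{q+1}(E,V\times S^1)=P,\qquad H_{q+1}(E,X)=P^*,\qquad H_{q+1}(E)=(t-1)P,$$
and the other homology groups of these pairs and of $E$ vanish, except $H_0(E)$. The boundary map $P\to H_q(V\times S^1;\Gamma)=H$ is evaluation at $t=1$. Up to a universal sign, which we absorb in the sign convention for intersections,
\begin{equation}\label{eqn:B}
\langle(t-1)x,y\rangle=B_V(x,y)\qquad(x,y\in P).
\end{equation}
\end{lem}

\begin{proof}
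Cutting $E$ along the trace of the push gives a ball. Its boundary contains a bicollar $V\times[-1,1]$ of the Seifert surface, and $E$ is recovered by identifying $V\times\{1\}$ with $V\times\{-1\}$. So $E$ is homotopy equivalent to $V\times S^1$ with a cone attached along $V$. This gives the fundamental group and the homology of $(E,V\times S^1)$ and of $E$. Duality gives that of $(E,X)$.

A class $x\in H\subset P$ is represented by the cone $c(x)$ in the ball. The class $(t-1)x$ is represented by the absolute cycle $tc(x^-)-c(x^+)$. Two cones intersect in the linking number of their bases, so
$$\langle(t-1)x,y\rangle=t\lk(x^-,y)-\lk(x^+,y)=tA(x,y)+\eps A(y,x).\qedhere$$
\end{proof}

\begin{prop}\label{prop:V}
A knot is simple if and only if it has a $(q-1)$-connected Seifert surface.
\end{prop}

\begin{proof}
Let $V$ be a connected Seifert surface and let $X_V$ be $X$ cut along $V$. If $V$ is simply connected then $\pi_1(X)=\pi_1(X_V)*\Z$. A meridian normally generates this group, so $\pi_1(X_V)=1$. If $V$ is $(q-1)$-connected then Lemma \ref{lem:E} also gives $H_j(X;R)=0$ for $0<j<q$, so the knot is simple.

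For the converse we exchange handles as in \cite{L65}. A loop in $V$ does not link the knot, so it bounds an embedded disc in $X$ transverse to $V$. Compress $V$ along innermost subdiscs, one after another. Each step replaces $\pi_1(V)$ by a quotient, and the last one kills the loop. Doing this for finitely many generators makes $V$ simply connected.

Now let $V$ be $(i-1)$-connected with $H_i(V)\ne0$, where $2\le i<q$. The Mayer--Vietoris sequence of the infinite cyclic cover shows that $X_V$ is $(i-1)$-connected and that
$$t\iota_--\iota_+\colon H_i(V)\otimes R\to H_i(X_V)\otimes R$$
is onto, where $\iota_\pm$ are the two push-offs. If both were injective, the target would be nonzero and every nonzero element of the image would involve two different powers of $t$. This is impossible. So some nonzero class of $\pi_i(V)$ bounds an embedded disc in $X_V$. Compressing along it replaces $H_i(V)$ by a proper quotient and preserves the connectivity. As $H_i(V)$ is finitely generated, after finitely many steps $V$ is $i$-connected.
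\end{proof}

\section{The invariant}

\begin{thm}\label{thm:inv}
Let two knots have $(q-1)$-connected Seifert surfaces $V_0$ and $V_1$, with forms $B_0$ and $B_1$. Suppose that the knots are concordant and $\Gamma=\Lambda$, or that they are isotopic and $\Gamma=R$. Then $B_0$ and $B_1$ are stably isometric over $\Gamma$. If $q=2$ they are so as marked forms, and the two spin structures on $M$ agree.
\end{thm}

\begin{proof}
Let $C$ be the exterior of the concordance, or of the trace of the isotopy. Then $H_*(C,X_i;\Gamma)=0$ for $i=0,1$. For an isotopy this is clear. For a concordance it follows from $H_*(C,X_i)=0$ by Nakayama's lemma.

Cap off $S^{2q+1}\times I$ with two balls. Then $Y=E_0\cup C\cup-E_1$ is the exterior in $S^{2q+2}$ of the closed manifold
$$N=V_0\cup(M\times I)\cup-V_1.$$
The normal bundle of $N$ is trivial. So $N$ is spin, which proves the claim on spin structures.

Let $P=H_{q+1}(Y;\Gamma)$. Map $P_i$ into $P$ by sending $x$ to the class $(t-1)x\in H_{q+1}(E_i;\Gamma)$. By Lemma \ref{lem:E}, the homology sequences of $(Y,C\cup E_1)$ and $(Y,E_0\cup C)$ reduce to
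\begin{equation}\label{eqn:seq}
0\to P_1\to P\to P_0^*\to0,\qquad 0\to P_0\to P\to P_1^*\to0.
\end{equation}
In particular $P$ is free. Integral intersection numbers of cycles in $Y\subset S^{2q+2}$ vanish. So we can define a form on $P$ by
$$\beta(g,h)=\langle g,h\rangle/(t^{-1}-1).$$
For $y\in P_i$ we have $\beta(g,y)=\langle g,y\rangle$, where on the right $y$ is viewed as a relative class. Hence the surjections in \eqref{eqn:seq} are given by $\beta$. It follows that $P_0=P_1^\perp$. It also follows that $\beta$ is nonsingular: if we use bases adapted to the two sequences in the two variables, its matrix is block triangular with invertible diagonal blocks. By \eqref{eqn:B} we have $\beta|P_0=B_0$ and $\beta|P_1=-B_1$. So $B_0$ is stably isometric to $\beta\oplus B_1$ by Lemma \ref{lem:glue}.

Next push a Seifert surface $W$ of $N$ into $D^{2q+3}$. Its exterior has boundary $Y\cup(W\times S^1)$, and the coefficient system extends over this exterior. The homology of $W\times S^1$ and of $N\times S^1$ vanishes over $\Q(t)$. So $H_{q+1}(Y;\Q(t))$ is the middle homology of a boundary, and it has an isotropic subspace of half dimension. By Lemma \ref{lem:rat} the form $\beta$ is stably trivial. Thus $B_0$ and $B_1$ are stably isometric.

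It remains to compare the markings when $q=2$. By Alexander duality the image of $g\in P$ in $H_3(Y)$ is a tube $a\times S^1$ with $a\in H_2(N)$. At $t=1$ the functional $\beta(g,\cdot)|P_i$ is, up to sign, intersection with $a$ on $H_2(V_i)$. The marking of $V_i$ takes it to $\pm[a\cap M]$. These signs do not depend on $g$, and by \eqref{eqn:seq} every functional on $H_2(V_i)$ arises from some $g$. So by Lemma \ref{lem:glue} either our stable isometry or its negative preserves the markings.
\end{proof}

We may now define the invariant over $\Lambda$ of an arbitrary knot to be that of any simple knot concordant to it.

\begin{rem}\label{rem:stab}
The connected sum of $V$ with a small standard $S^q\times S^q\subset S^{2q+1}$ is another Seifert surface of the same knot. This operation adds a hyperbolic form of rank two to $B_V$.
\end{rem}

\begin{prop}\label{prop:real}
All the stable isometry classes in Theorems \ref{thm:main} and \ref{thm:high} are realized by simple knots.
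\end{prop}

\begin{proof}
By Lemma \ref{lem:lin} it suffices to consider a form $B_A$. For $q\ge3$, every integer matrix is the Seifert matrix of a $2q$-dimensional $q$-handlebody in $S^{2q+1}$, by Kervaire's construction \cite{Ke} (see also \cite{D}). Its boundary is a simple knot by Proposition \ref{prop:V}.

Let $q=2$, let $(B_A,\partial)$ be admissible for $s$, and put $Q=A+A^T$. Denote by $(Q_s,\partial_s)$ the marked intersection form of $V_s$. Fix a complement $F$ of the torsion subgroup of $H_1(M)$. Lifting $F$ through $\partial$ splits $(Q,\partial)$ into the zero form on $F^*$ and a nondegenerate lattice $L$ marked by the torsion subgroup. In the same way $Q_s$ gives a lattice $L_s$. Since the quadratic functions agree,
$$\{(\xi,\xi')\in L^*\oplus L_s^*:\partial\xi=\partial_s\xi'\}$$
is an even lattice for the form $(Q|L)^{-1}\oplus-(Q_s|L_s)^{-1}$. It contains $L\oplus L_s$ with index $|\det(Q|L)|$, so it is unimodular. By Lemma \ref{lem:glue} over $\Z$, the marked form $Q$ is stably isometric to the sum of $Q_s$ and this lattice. The signature of the lattice is divisible by 16, so stably it is the form of a connected sum of suitably oriented K3 surfaces.

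Adding these K3 surfaces and copies of $S^2\times S^2$ to $V_s$, and stabilizing $A$, we get a spin filling $V$ of $(M,s)$ with marked form $(Q,\partial)$. It still consists of a 0-handle and 2-handles. Thus $V\times I$ is a boundary connected sum of copies of $S^2\times D^3$. It can be embedded in $S^5$ with arbitrary linking numbers between the core spheres. Changing these numbers adds an arbitrary skew-symmetric matrix to the Seifert form of $V$, so we can make that form equal to $A$.
\end{proof}

\section{Completeness of the invariant and connected sums}

First we realize an isometry at $t=1$. For $q=2$ the lattice argument below is close to that of Boyer \cite{Bo}.

\begin{lem}\label{lem:W}
Let $V_0$ and $V_1$ be simply connected spin fillings of $(M^3,s)$. Every isometry $\varphi\colon H_2(V_0)\to H_2(V_1)$ of marked intersection forms is induced by an $h$-cobordism $W$ with $\partial W=V_0\cup(M\times I)\cup-V_1$.
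\end{lem}

\begin{proof}
The manifold $N=V_0\cup_M-V_1$ is simply connected and spin. So $G=H_2(N)$ is even and unimodular. It contains $H_i=H_2(V_i)$ and $\rho=H_2(M)$. Intersection gives surjections $\pi_i\colon G\to H_i^*$ with kernel $H_{1-i}$. The map $(\pi_0,\pi_1)$ has kernel $\rho$, and its image consists of the pairs with $\partial_0\xi_0=\partial_1\xi_1$.

Let $D=\{x-\varphi x:x\in H_0\}$. Then
$$G'=D^\perp=\{g\in G:\pi_0g=\varphi^*\pi_1g\}.$$
As $\varphi$ is an isometry, $D\subset G'$. As it preserves the markings, $\pi_0\colon G'\to H_0^*$ is onto with kernel $\rho$. Let $G''\subset G'$ be the preimage of the torsion of $H_1(M)$ under $\partial_0\pi_0$. Rationally $G''$ is spanned by $D$ and $\rho$, so it is isotropic. By Poincar\'e duality in $M$, the pairing of $\rho$ with $G'/G''$ is perfect.

Hence for each $g\in G''$ there is a unique $r\in\rho$ such that $g-r$ lies in the radical $K_0$ of $G'$. Therefore $G'=K_0\oplus\rho\oplus F$, where $F$ is dual to $\rho$. Since $G$ is even, we can add elements of $\rho$ to a basis of $F$ to make $F$ isotropic. Then $K=K_0\oplus F$ is isotropic and contains $D$. Both $\pi_0$ and $\pi_1$ are isomorphisms on $K$, so
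$$G=K\oplus H_0=K\oplus H_1.$$

In particular $K$ is an isotropic summand of half rank. So there is an isometry from $G$ to the form of $\partial\,\natural(S^2\times D^3)$ that takes $K$ to the kernel of the map to $H_2(\natural(S^2\times D^3))$. Realize it by an $h$-cobordism using Theorem \ref{thm:W4}, and glue on $\natural(S^2\times D^3)$. We obtain a simply connected $W$ with boundary $N$ whose only reduced homology is $H_2(W)=G/K$. Both inclusions $V_i\subset W$ are homotopy equivalences, and $D\subset K$ says that they induce $\varphi$.
\end{proof}

\begin{thm}\label{thm:complete}
Let two simple knots have forms $B_0$ and $B_1$ that are stably isometric over $\Gamma$. If $q=2$, suppose that the stable isometry preserves the markings and that the spin structures agree. Then the knots are concordant if $\Gamma=\Lambda$, and isotopic if $\Gamma=R$.
\end{thm}

\begin{proof}
By Remark \ref{rem:stab} we may suppose that there is an isometry $\varphi\colon P_0\to P_1$. We will build a cobordism between the two exteriors and do surgery on the graph of $\varphi$.

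\emph{The cobordism.} We need an $h$-cobordism $W$ from $V_0$ to $V_1$ that is a product on the boundary and induces $\varphi(1)$. For $q=2$ it is given by Lemma \ref{lem:W}.

Let $q\ge3$. The normal bundle in $V_i$ of a sphere representing $x$ is, up to a universal sign, $A_i(x,x)$ times $TS^q$. If $q$ is even then $A_i(x,x)=Q_i(x,x)/2$. If $q$ is odd then only the parity of $A_i(x,x)$ matters. This is the parity of $B_i(\tilde x,\tilde x)/(t-1)$ at $t=1$, for any lift $\tilde x\in P_i$ of $x$. So in both cases Theorem \ref{thm:Wq} gives a diffeomorphism $V_0\to V_1$ inducing $\varphi(1)$. Let $W$ be its mapping cylinder.

Now put
$$Z=E_0\cup(W\times S^1)\cup-E_1.$$
This is a cobordism from $X_0$ to $X_1$ with side boundary $M\times I\times S^1$, and $\pi_1(Z)=\Z$. Consider the pair $(Z,W\times S^1)$. By Lemma \ref{lem:E} the universal cover of $Z$ is $q$-connected, and
\begin{equation}\label{eqn:Z}
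H_{q+1}(Z;\Gamma)=\{(x,y)\in P_0\oplus P_1:\varphi(1)x(1)+y(1)=0\}.
\end{equation}
The same description holds over $R$, where this group is $\pi_{q+1}(Z)$.

Let $x_1,\dots,x_r$ be a basis of $H_q(V_0)$. Let $p\in R$ be a common denominator of $\varphi$ with $p(1)=1$, taking $p=1$ if $\Gamma=R$. Put
$$\zeta_j=(px_j,-p\varphi x_j)\in\pi_{q+1}(Z).$$
The $\Gamma$-span $L$ of these classes projects isomorphically onto both $P_0$ and $P_1$. By \eqref{eqn:Z}, the class $(t-1)\zeta_i$ is the sum of an absolute class in $E_0$ and one in $E_1$. So \eqref{eqn:B} gives
$$(t-1)\langle\zeta_i,\zeta_j\rangle=p\bar p\,\bigl(B_0(x_i,x_j)-B_1(\varphi x_i,\varphi x_j)\bigr)=0.$$
Thus all the intersection numbers $\langle\zeta_i,\zeta_j\rangle$ vanish.

\emph{The spheres.} Represent the $\zeta_j$ by immersed spheres. As $\pi_1(Z)$ has no element of order two, their self-intersection numbers vanish at every nontrivial group element. At the trivial element we make them vanish by adding local double points. Since $\dim Z=2q+2\ge6$, the Whitney trick \cite[Chapter 5]{Wbook} makes the spheres embedded and disjoint. For $q=2$ their normal bundles are trivial, because $\pi_2(SO(3))=0$.

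For $q\ge3$ we make the normal bundles trivial by changing $W$. They have Euler number zero, so the one of $\zeta_j$ comes from some $\gamma_j\in\pi_q(SO(q))$. Let $D^q\times D^q$ be the handle of $V_0$ representing $x_j$. The sphere $\zeta_i$ meets $\{0\}\times D^q\times S^1$ in finitely many points, with algebraic sum $\delta_{ij}$ for a suitable orientation. After an isotopy, the spheres meet $V_0\times S^1$ near this submanifold only in pieces of the discs $D^q\times\{0\}\times\{\theta\}$.

Compose the diffeomorphism $V_0\to V_1$ with the twist $(a,b)\mapsto(a,\gamma(a)b)$ of this handle, where $\gamma\colon D^q\to SO(q)$ equals the identity outside a small neighborhood of $0$. The twist fixes those discs. So the spheres remain embedded and disjoint in the reglued manifold, and they have the same classes in $P_0\oplus P_1$. Each intersection point changes the normal bundle by the image of $\pm[\gamma]$ in $\pi_q(SO(q+1))$, according to its sign. Taking $[\gamma]=\mp\gamma_j$ on the $j$-th handle makes all the normal bundles trivial.

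\emph{The surgery.} Remove open tubular neighborhoods of the spheres to get $Z^\circ$. Glue in copies of $D^{q+2}\times S^q$ to get $Z'$. The fundamental group is still $\Z$. In this step all coefficients are in $\Gamma$.

By Lemma \ref{lem:E} and the triple $X_0\subset E_0\cup(W\times S^1)\subset Z$, the homology of $(Z,X_0)$ is concentrated in degree $q+1$. There it is an extension of $P_1$ by $P_0^*$, so
$$H_{q+1}(Z,X_0)=P_0^*\oplus L.$$
The map to $H_{q+1}(Z,Z^\circ)=L^*$ is given by intersection with the spheres. It vanishes on $L$. It is an isomorphism on $P_0^*$, because $L\to P_0$ is an isomorphism. Hence $H_j(Z^\circ,X_0)=0$ for $j\le q$, and $H_{q+1}(Z^\circ,X_0)=L$. The latter group is generated by parallel copies of the spheres, which bound in $Z'$. So $H_j(Z',X_0)=0$ for $j\le q+1$. By symmetry the same holds for $(Z',X_1)$. By duality both pairs are acyclic over $\Gamma$.

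If $\Gamma=\Lambda$, we set $t=1$ and see that $Z'$ is an integral homology cobordism. So $Z'\cup(M\times I\times D^2)$ is a simply connected $h$-cobordism between two copies of $S^{2q+1}$, and it is a product. By Remark \ref{rem:disc}, the submanifold $M\times I\times\{0\}$ gives the required concordance.

If $\Gamma=R$, then $Z'$ is itself an $h$-cobordism. The Whitehead group of $\Z$ vanishes, so the product structure on the side boundary extends over $Z'$. We obtain an orientation preserving diffeomorphism of the sphere taking one knot to the other, and Remark \ref{rem:disc} applies. For $q=2$ both constructions respect the parametrizations by $M$.
\end{proof}

This completes the proofs of Theorems \ref{thm:main} and \ref{thm:high}. For the rest of the paper $q=2$. Let $C_3$ be the concordance group of embeddings $S^3\hookrightarrow S^5$. Connected sum with such an embedding adds its form to $B_V$ and does not change the spin structure.

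\begin{cor}\label{cor:free}
The group $C_3$ acts freely on the concordance classes of embeddings $M\hookrightarrow S^5$. Two classes lie in the same orbit if and only if their spin structures agree and their marked forms become isometric over $\Lambda$ after adding nonsingular forms.
\end{cor}

\begin{proof}
The form of an embedding $k$ of $S^3$ is nonsingular over $\Lambda$. Suppose that $f\#k$ is concordant to $f$. Pass to $\Q(t)$, divide out the radicals and apply Witt cancellation. We find that the form of $k$ is hyperbolic over $\Q(t)$. By Lemma \ref{lem:rat} and Theorem \ref{thm:main}, $k$ is trivial in $C_3$.

Now suppose that $B_0\oplus\beta_0\approx B_1\oplus\beta_1$ with $\beta_i$ nonsingular, and put $\beta=\beta_0\oplus-\beta_1$. Then $B_0\oplus\beta$ is stably isometric to $B_1$. If the spin structures agree, the signature of $\beta(1)$ is divisible by 16. So $\beta$ is realized by an embedding of $S^3$. The converse is clear.
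\end{proof}

\begin{cor}
Let $h$ be an orientation preserving diffeomorphism of $M$ that preserves $s(f)$ and acts trivially on $H_1(M)$. Then $f\circ h$ is concordant to $f$. If $f$ is simple then $f\circ h$ is isotopic to $f$, so $h$ extends over $S^5$.
\end{cor}

\begin{proof}
The two embeddings have the same invariants.
\end{proof}

\begin{rem}
The regular homotopy invariants $(c,i)$ of \cite{SST,J} are recovered at $t=1$. The Wu invariant $c(f)$ is determined by $s(f)$, and
$$i(f)=\tfrac32\bigl(\sigma(B_V(1))-\alpha(M)\bigr),$$
where $\alpha(M)$ is the 2-rank of the torsion of $H_1(M)$.

Concordance is much finer, even modulo $C_3$. For example, let $M=\mathbb RP^3$ and consider the forms of rank one
$$b_k=(1+t)\bigl(1+k(2-t-t^{-1})\bigr),\qquad k\in\Z.$$
Since $b_k(1)=2$, they are admissible for the same spin structure, and they define regularly homotopic embeddings. Their cokernels over $\Lambda$ all equal $\Lambda/(1+t)=\Z_{(2)}$. The $\Q(t)/\Lambda$-valued pairing $b_k^{-1}$ on the cokernel is not changed by adding nonsingular forms, and it determines $1+4k$ up to squares. So these embeddings lie in infinitely many orbits of $C_3$.
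\end{rem}

\section{Links of surface singularities}

Let $C_i=\{h_i=0\}\subset\C P^2$, $i=0,1$, be Zariski's pair of sextics. Both are irreducible, and their only singularities are six ordinary cusps. The cusps lie on a conic for $C_0$ but not for $C_1$. Let $\ell$ be a linear form that vanishes at none of the cusps. Then $h_i+\ell^7$ has an isolated singularity at the origin. Denote its link by $M_i\subset S^5$. Artal Bartolo proved that $M_0$ and $M_1$ are diffeomorphic, but that the pairs $(S^5,M_0)$ and $(S^5,M_1)$ are not homeomorphic (\cite{A}, see also \cite[Theorem 3.4]{ALM}).

\begin{thm}\label{thm:sing}
The links $M_0$ and $M_1$, suitably parametrized, are concordant. So concordant algebraic knots in $S^5$ need not be isotopic.
\end{thm}

\begin{proof}
\emph{A common model at the cusps.} After rescaling, $M_i$ is the zero set of $h_i+\eta\ell^7$ in the unit sphere, for any small $\eta>0$. Around each cusp choose a small ball in $\C P^2$ with holomorphic coordinates $(a,b)$ in which $h_i/\ell^6$ equals $g=a^2+b^3$. Over this ball, $u=\ell/|\ell|$ trivializes the Hopf bundle, and the equation reads $g+\eta|\ell|u=0$. On the zero set $|dg|$ is at least a constant times $\eta^{2/3}$. So for small $\eta$ we can deform the positive factor $|\ell|$ to $1$ without losing transversality. Away from the balls $h_i$ is transverse to zero, and any small perturbation is harmless.

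An isotopy of $\C P^2$, lifted to the Hopf bundle, matches the balls, coordinates and trivializations of the two curves. Thus, up to isotopy, $M_i$ is the zero set of $s_i+\eta k_i$. Here $s_i$ is a smooth section of $\mathcal O(6)$, regarded as a function on $S^5$, and $k_i$ is a smooth function on $S^5$. Over six fixed balls we have $s_i=u^6g$ and $k_i=u^7$.

Let $U$ be the complement of the open balls. It is simply connected. Over $U$ the section $s_i$ vanishes transversally along a connected surface $\Sigma_i$ of genus four, and $\partial\Sigma_0=\partial\Sigma_1$. A generic homotopy from $s_0$ to $s_1$, constant over the balls, vanishes along an oriented 3-manifold $Y\subset U\times I$. Identify $\partial Y$ with $\partial(\Sigma_0\times I)$ using a diffeomorphism $\Sigma_0\to\Sigma_1$ that fixes the boundary.

\emph{Making $Y$ a product.} We use ambient surgery, as Sunukjian \cite{Su} does for closed surfaces. Adding 1-handles makes $Y$ connected. The fundamental group of its complement $Y^c$ is generated by finitely many meridians, and a further 1-handle identifies any two of them. So we may suppose that $\pi_1(Y^c)$ is generated by one meridian. The group $\pi_2(U\times I,Y^c)$ is generated by the translates of a meridian disc, and the meridian acts trivially on that disc. So this group is $\Z$, detected by the intersection number with $Y$.

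By the Lickorish--Wallace theorem, surgery on some framed link in $Y$ gives $\Sigma_0\times I$ relative to the boundary. For each component choose a vector field normal to $Y$, and a disc in $U\times I$ bounding the corresponding push-off. There are two obstructions to doing the surgery along this disc. One is its intersection number with $Y$. The other, in $\pi_1(SO(3))=\Z_2$, obstructs extending the framing over the disc.

A full twist of the vector field changes the pair of obstructions by $(\pm1,1)$. Adding to the disc a projective line that avoids the balls changes it by $(\pm6,1)$. These changes generate $\Z\oplus\Z_2$, so we can make both obstructions vanish. The discs are then homotopic into $Y^c$, and by general position they can be made embedded and disjoint. Surgery along them turns $Y$ into a submanifold $Y'\approx\Sigma_0\times I$ with the same boundary.

\emph{The concordance.} The cycle $Y'-Y$ is null-homologous. Therefore $Y'$ is also the transverse zero set, over $U\times I$, of a section $s$ of $\mathcal O(6)$ on $\C P^2\times I$ that joins $s_0$ to $s_1$ and equals $u^6g$ over the balls. Let $k$ be the linear interpolation from $k_0$ to $k_1$. For small $\eta$ the zero set of $s+\eta k$ is a submanifold of $S^5\times I$ joining the two links.

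Over the balls this submanifold is a product with $I$. Over $U\times I$ it is a small perturbation of the circle bundle over $Y'\approx\Sigma_0\times I$, and along $\partial U\times I$ the perturbation is independent of the $I$-coordinate. So the submanifold is diffeomorphic to $M_0\times I$.
\end{proof}

Milnor fibers of these singularities are simply connected, so the two knots are simple. By Theorem \ref{thm:main} their marked forms are stably isometric over $\Lambda$ but not over $R$.

\begin{thebibliography}{99}

\bibitem{A} E. Artal Bartolo, \emph{Forme de Jordan de la monodromie des singularit\'es superisol\'ees de surfaces}, Mem. Amer. Math. Soc. \textbf{109} (1994), no. 525.

\bibitem{ALM} E. Artal Bartolo, I. Luengo and A. Melle-Hern\'andez, \emph{Superisolated surface singularities}, arXiv:math/0509283.

\bibitem{BM} V. Blanl{\oe}il and F. Michel, \emph{A theory of cobordism for non-spherical links}, Comment. Math. Helv. \textbf{72} (1997).

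\bibitem{BS1} V. Blanl{\oe}il and O. Saeki, \emph{A theory of concordance for non-spherical 3-knots}, Trans. Amer. Math. Soc. \textbf{354} (2002).

\bibitem{BS2} V. Blanl{\oe}il and O. Saeki, \emph{Cobordism of fibered knots and related topics}, Adv. Stud. Pure Math. \textbf{46} (2007).

\bibitem{BNR} M. Borodzik, A. N\'emethi and A. Ranicki, \emph{Codimension 2 embeddings, algebraic surgery and Seifert forms}, arXiv:1211.5964.

\bibitem{Bo} S. Boyer, \emph{Simply-connected 4-manifolds with a given boundary}, Trans. Amer. Math. Soc. \textbf{298} (1986).

\bibitem{CS} S. Cappell and J. Shaneson, \emph{The codimension two placement problem and homology equivalent manifolds}, Ann. of Math. \textbf{99} (1974).

\bibitem{DM} P. Du Bois and F. Michel, \emph{Cobordism of algebraic knots via Seifert forms}, Invent. Math. \textbf{111} (1993).

\bibitem{D} A. Durfee, \emph{Fibered knots and algebraic singularities}, Topology \textbf{13} (1974).

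\bibitem{ESz} T. Ekholm and A. Sz\H{u}cs, \emph{Geometric formulas for Smale invariants of codimension two immersions}, Topology \textbf{42} (2003).

\bibitem{HM} J. Hughes and P. Melvin, \emph{The Smale invariant of a knot}, Comment. Math. Helv. \textbf{60} (1985).

\bibitem{J} A. Juh\'asz, \emph{A geometric classification of immersions of 3-manifolds into 5-space}, arXiv:math/0506567.

\bibitem{Ka} S. Kaplan, \emph{Constructing framed 4-manifolds with given almost framed boundaries}, Trans. Amer. Math. Soc. \textbf{254} (1979).

\bibitem{Kato} M. Kato, \emph{A classification of simple spinnable structures on a 1-connected Alexander manifold}, J. Math. Soc. Japan \textbf{26} (1974).

\bibitem{Ke} M. Kervaire, \emph{Les n{\oe}uds de dimensions sup\'erieures}, Bull. Soc. Math. France \textbf{93} (1965).

\bibitem{Kr} M. Kreck, \emph{$h$-cobordisms between 1-connected 4-manifolds}, Geom. Topol. \textbf{5} (2001).

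\bibitem{Le} L\^e D\~ung Tr\'ang, \emph{Sur les n{\oe}uds alg\'ebriques}, Compositio Math. \textbf{25} (1972).

\bibitem{L65} J. Levine, \emph{Unknotting spheres in codimension two}, Topology \textbf{4} (1965).

\bibitem{L69} J. Levine, \emph{Knot cobordism groups in codimension two}, Comment. Math. Helv. \textbf{44} (1969).

\bibitem{L70} J. Levine, \emph{An algebraic classification of some knots of codimension two}, Comment. Math. Helv. \textbf{45} (1970).

\bibitem{R} A. Ranicki, \emph{High-dimensional knot theory}, Springer, 1998.

\bibitem{S1} O. Saeki, \emph{Knotted homology 3-spheres in $S^5$}, J. Math. Soc. Japan \textbf{40} (1988).

\bibitem{S2} O. Saeki, \emph{Cobordism classification of knotted homology 3-spheres in $S^5$}, Osaka J. Math. \textbf{25} (1988).

\bibitem{S3} O. Saeki, \emph{Theory of fibered 3-knots in $S^5$ and its applications}, J. Math. Sci. Univ. Tokyo \textbf{6} (1999).

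\bibitem{SST} O. Saeki, A. Sz\H{u}cs and M. Takase, \emph{Regular homotopy classes of immersions of 3-manifolds into 5-space}, Manuscripta Math. \textbf{108} (2002).

\bibitem{Su} N. Sunukjian, \emph{Surfaces in 4-manifolds: concordance, isotopy, and surgery}, Int. Math. Res. Not. (2015).

\bibitem{V} R. Vogt, \emph{Cobordismus von Knoten}, Lecture Notes in Math. \textbf{685}, Springer, 1978.

\bibitem{W62} C. T. C. Wall, \emph{Classification of $(n-1)$-connected $2n$-manifolds}, Ann. of Math. \textbf{75} (1962).

\bibitem{W64} C. T. C. Wall, \emph{On simply-connected 4-manifolds}, J. London Math. Soc. \textbf{39} (1964).

\bibitem{Wbook} C. T. C. Wall, \emph{Surgery on compact manifolds}, Academic Press, 1970.

\end{thebibliography}
\end{document}
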